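\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathscr{T}}
\renewcommand{\P}{\mathscr{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\interior}{int}

\title[Harmonic maps to crowned surfaces]{Harmonic maps to crowned hyperbolic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gupta's theorem that meromorphic quadratic differentials with fixed principal parts parametrize a Teichm\"uller space of crowned hyperbolic surfaces, and of his existence and uniqueness theorem for the corresponding harmonic diffeomorphisms. We build the surface from the differential by solving a scalar equation. One elementary $L^1$-estimate shows that this construction is both injective and proper.
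\end{abstract}

\maketitle

\section{Introduction}

By the work of Wolf \cite{Wolf} and Hitchin \cite{Hitchin}, the Teichm\"uller space of a closed surface is parametrized by the holomorphic quadratic differentials on a fixed Riemann surface: a hyperbolic surface corresponds to the Hopf differential of the harmonic diffeomorphism onto it. Gupta \cite{Gupta} extended this to differentials with poles of order at least three. The targets are then \textit{crowned} hyperbolic surfaces, which are bounded by cycles of bi-infinite geodesics, and the harmonic maps have infinite energy. In this paper we give a new proof of his two main theorems.

Throughout, $X$ is a closed Riemann surface of genus $g$, the set $D=\{p_1,\dots,p_k\}\subset X$ is non-empty, and $X^*=X\setminus D$. At each $p_i$ we fix a coordinate disk and an integer $n_i\geq 3$. The remaining terms are defined in \S2.

\begin{thm}[Existence]\label{thm1}
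Let $Y$ be a crowned hyperbolic surface, and let $X^*\to\interior Y$ be a homeomorphism that sends each puncture $p_i$ to a crown end with $n_i-2$ boundary cusps. Then it is homotopic to a harmonic diffeomorphism that sends each puncture to the same crown end.

Moreover, if $Y$ is marked and $\P=\{P_1,\dots,P_k\}$ are any principal parts of orders $n_i$ compatible with $Y$, then exactly one harmonic diffeomorphism $X^*\to\interior Y$ preserves the marking and has a Hopf differential with principal parts $\P$.
\end{thm}

\begin{thm}[Parametrization]\label{thm2}
Fix principal parts $\P$ of orders $n_i$. Let
\begin{itemize}
\item $Q(\P)$ be the space of meromorphic quadratic differentials on $X$ that are holomorphic on $X^*$ and have principal parts $\P$, and
\item $\T(\P)$ be the space of marked crowned hyperbolic surfaces compatible with $\P$.
\end{itemize}
Then taking the Hopf differential of the map in Theorem \ref{thm1} defines a homeomorphism $\widehat\Psi:\T(\P)\to Q(\P)$.
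\end{thm}

\textit{Remark.} In \cite{Gupta} these theorems assume $\chi(X^*)<0$. We exclude only the case $g=0$, $k=1$, $n_1\leq4$, in which there are no crowned surfaces. Thus ideal polygons and crowned annuli are covered as well.

\medskip

We recall the earlier proofs and some related work.

The proof in \cite{Gupta} begins by parametrizing a family of harmonic maps from a punctured disk to crowns. These supply boundary values for Dirichlet problems on an exhaustion of $X^*$. Convergence is deduced from an energy comparison with a partially free boundary problem, and Theorem \ref{thm2} takes a further properness argument. A second proof of existence, by degenerating harmonic maps between closed surfaces, is in \cite{Gupta2}. Allegretti \cite{All} allows poles of lower order too, using the model maps of \cite{Gupta}. Gupta and Sau \cite{GS1,GS2} treat maps to $\H^3$ by the heat flow; the initial map in \cite{GS2} is built using Allegretti's theorem. For recent results on maps to $\H^2$, including a criterion for bounded distance in terms of principal parts, see Li--Liu--Xu \cite{LLX}. The general background is the wild non-abelian Hodge theory of \cite{Sabbah,BB}. We use none of these results.

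\medskip

\textit{Strategy of the proof.}
We construct the inverse of $\widehat\Psi$. A differential $q\in Q(\P)$ is the $(2,0)$-part of a unique hyperbolic metric on $X^*$, and the identity map is then a harmonic diffeomorphism. A moving frame shows that the completion is a crowned surface, so we have a map $\Phi:Q(\P)\to\T(\P)$ between Euclidean spaces of equal dimension.

The main step is Lemma \ref{key}: if a harmonic map $h$ is at bounded distance from a map $f$ with integrable tension field, then $dh$ satisfies a local $L^1$-bound that \textit{does not depend on the bound for the distance}. With $f$ harmonic, the lemma shows that $\Phi$ is injective. With $f$ an explicit, non-harmonic, model map, it shows that $\Phi$ is proper. Invariance of Domain then gives both theorems at once. In particular we solve no boundary value problem or flow for maps, compare no infinite energies, and never have to prove that a limit of maps is a diffeomorphism. The tools we quote are the Riemann--Roch theorem, Penner's coordinates, Invariance of Domain and standard scalar elliptic theory.

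Several ingredients are adapted from earlier work. The solution of the scalar equation follows Wan and Au \cite{Wan,WanAu}, and its exponential decay goes back to \cite{Wolf2,Minsky,Han}. That a pole produces an ideal polygonal end was discovered in \cite{HTTW}, and the relation between the residues is from \cite{Gupta}. Reading off the geometry at a pole from a moving frame is the method of Dumas--Wolf \cite{DW}; see also Tamburelli \cite{Tam}. Approximate solutions with exponentially small tension appear in \cite{GS1,GS2}. The pointwise inequality behind Lemma \ref{key} is a form of those of Schoen--Yau \cite{SY} and Simpson \cite{Simpson}. Our contribution is to obtain properness from it directly, which makes a separate existence proof unnecessary.

\section{Preliminaries}

\subsection{Principal part}\label{sec:pp}

Let $z$ be the coordinate at a point of $D$, let $n\geq3$ be the integer attached to that point, and put $m=n-2$ and $r=\lfloor n/2\rfloor$.

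\begin{defn}[Principal part]
A \textit{principal part} of order $n$ is a differential $P=\omega^2$, where
\[
\omega=z^{-n/2}(\alpha_0+\alpha_1z+\dots+\alpha_{r-1}z^{r-1})\,dz,\qquad \alpha_0\neq0 .
\]
A meromorphic quadratic differential $q$ \textit{has principal part} $P$ if $\sqrt q-\omega=O(|z|^{-1/2})\,dz$ for a suitable branch of the root. Equivalently, $q-P$ has a pole of order at most $\lceil n/2\rceil$.
\end{defn}

The bundle $K_X^2(\sum\lceil n_i/2\rceil p_i)$ has degree greater than $2g-2$, so its first cohomology vanishes. Hence $Q(\P)$ is non-empty, and by Riemann--Roch it is an affine space of real dimension
\begin{equation}\label{dim}
N=6g-6+2\sum_i\lceil n_i/2\rceil .
\end{equation}

\subsubsection*{Charts at a pole}
On the universal cover of the punctured disk, let $t=-\frac{2\alpha_0}{m}z^{-m/2}$, a primitive of the leading term of $\omega$. Number the rays on which $t$ is real clockwise by $j\in\Z$, so that $t_j=(-1)^jt$ is positive on the $j$-th ray. Choose primitives $\zeta_j$ of $(-1)^j\omega$ such that the clockwise deck transformation carries $\zeta_j$ to $\zeta_{j+m}$. Then $c_j=\zeta_j+\zeta_{j+1}$ is a constant, and $c_{j+m}=c_j$. For even $m$, the counterclockwise period of $\omega$ is
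\begin{equation}\label{period}
\oint\omega=\zeta_m-\zeta_0=-\sum_{j=0}^{m-1}(-1)^jc_j .
\end{equation}
For $q\in Q(\P)$ set $w_j=\zeta_j+(-1)^j\int_0^z(\sqrt q-\omega)$. Then
\begin{equation}\label{charts}
q=dw_j^2,\qquad w_j+w_{j+1}=c_j,\qquad w_j-\zeta_j\to0\ \text{ as } z\to0 .
\end{equation}
In the sector $|\arg t_j|<\pi$ between the rays $j\pm1$ we have $w_j/t_j\to1$ as $z\to0$. By Rouch\'e's theorem, $w_j$ maps a subdomain of this sector biholomorphically onto $\{|w|>R_0,\ |\arg w|<3\pi/4\}$ for some large $R_0$, and so does $\zeta_j$. We call this the $j$-th \textit{chart}.

Writing $w_j=x+iy$, we shall work in the regions
\[
W_j=\{x\geq-L,\ \max(x,|y|)\geq R\}.
\]
Here $L\geq\max_j|c_j|$ is arbitrary, and $R$ is so large that the disk of radius $|w|/2$ about any $w\in W_j$ lies in the chart. Since $w_j+w_{j+1}=c_j$, the regions $W_0,\dots,W_{m-1}$ cover a punctured neighborhood of the pole. The constants $R_0$ and $R$ can be chosen locally uniformly in $q$.

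\subsection{Crowned hyperbolic surfaces}

At each pole, and for each $j$ modulo $m$, attach to $X^*$ the line $\{\Im\zeta_j=+\infty\}$, using $(\Re\zeta_j,1/\Im\zeta_j)$ as coordinates near it. We call this line the $j$-th \textit{side}, and denote the resulting bordered surface by $\Sigma$. By \eqref{charts}, using $w_j$ in place of $\zeta_j$ gives the same topological surface, for every $q\in Q(\P)$. The ends of $\Sigma$ are the half-strips $\{x\geq R,\ -\infty\leq y\leq\infty\}$, and the $j$-th side runs between the ends $j$ and $j+1$. Thus $\Sigma$ is a compact surface with $m_i=n_i-2$ points removed from its $i$-th boundary circle.

\begin{defn}[Crowned surface, marking]
A \textit{crowned hyperbolic surface} is a complete hyperbolic surface $Y$ of finite area, with geodesic boundary, that is homeomorphic to such a $\Sigma$. A \textit{marking} is a homeomorphism $\Sigma\to Y$, up to homotopies that keep the boundary in the boundary. The Teichm\"uller space $\T$ consists of marked surfaces up to marking-preserving isometry. A map $X^*\to\interior Y$ \textit{preserves the marking} if it extends to a homeomorphism $\Sigma\to Y$ in that homotopy class.
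\end{defn}

Doubling shows that each end of $Y$ is a \textit{boundary cusp}, a region between two asymptotic sides. A cycle of sides is a \textit{crown end}. When $\chi(X^*)<0$, cutting along the closed geodesics around the crown ends recovers the description in \cite{Gupta}, as a compact surface with crowns attached. We shall see that \textit{every} harmonic diffeomorphism $X^*\to\interior Y$ with Hopf differential in $Q(\P)$ extends to a homeomorphism $\Sigma\to Y$, so asking for an extension is no restriction.

We use the hyperboloid model $\H^2\subset\R^{2,1}$, in which $\la p,p\ra=-1$, with base point $o=(1,0,0)$. The universal cover of $Y$ is a convex subset of $\H^2$. A marking therefore determines, up to isometry, a holonomy representation $\rho$ of $\pi_1(X^*)$ and an ideal point for each lift $a$ of an end of $\Sigma$. A \textit{decoration} is an equivariant choice of future null vectors $v_a$ representing these ideal points. The signed distance between the horocycles $\la\cdot,v_a\ra=-1$ and $\la\cdot,v_b\ra=-1$ is
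\begin{equation}\label{length}
\ell_{ab}=\log\big(-\tfrac12\la v_a,v_b\ra\big).
\end{equation}
Fix an ideal triangulation of $\Sigma$. Its edge set $E$ consists of the sides and $6g-6+\sum(m_i+3)$ interior arcs.

\begin{thm}[Penner \cite{Penner}; see also \cite{FT}]\label{penner}
The lengths \eqref{length} of the edges define a homeomorphism from the space of decorated marked crowned surfaces onto $\R^E$.
\end{thm}

The inverse map glues decorated ideal triangles. Hence, once one triangle is normalized, $\rho$ and each $v_a$ are continuous functions of the lengths. The space $\T$ is the quotient by the rescalings of the $v_a$.

\begin{defn}[Compatibility]
Let $\ell_j$ be the length \eqref{length} of the $j$-th side of a crown end. If $m$ is even, its \textit{metric residue} is $\sum_{j=0}^{m-1}(-1)^j\ell_j$; this does not depend on the decoration. A marked surface is \textit{compatible} with $\P$ if the metric residue equals $2\Re\oint\omega$ at each pole of even order.
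\end{defn}

\textit{Remark.} As in the Teichm\"uller spaces of \cite{Gupta,All}, a marking records the twisting at the crown ends. It also matches rays with cusps, and so fixes the relative sign of the two residues, which \cite{Gupta} leaves implicit. Residues that agree only up to sign are dealt with at the end of \S\ref{sec:proof}.

\medskip

Call a decoration \textit{adapted} if $\ell_j=-2\Re c_j$ for every side.

\begin{lem}[Parametrizing $\T(\P)$]\label{tp}
A marked surface lies in $\T(\P)$ if and only if it has an adapted decoration. This decoration can be chosen continuously on $\T(\P)$, and $\T(\P)\cong\R^N$.
\end{lem}

\begin{proof}
Rescaling each $v_a$ by $e^{\lambda_a}$ adds $\lambda_a+\lambda_b$ to $\ell_{ab}$. This is an action on $\R^E$ by translations. It is free, because the three sums around a triangle determine $\lambda$ at its vertices. On the sides of one crown end it is given by the map $(\lambda_j)\mapsto(\lambda_j+\lambda_{j+1})$ of $\R^m$. For odd $m$ this map is invertible. For even $m$ it has a one-dimensional kernel, and its image consists of the vectors with alternating sum zero. With \eqref{period}, this proves the first claim.

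The surfaces with an adapted decoration form an affine subspace of $\R^E$ of dimension $6g-6+\sum(m_i+3)$. It maps onto $\T(\P)$ by an affine map whose fibers have one dimension for each even $m_i$. So $\T(\P)$ is an affine space, of dimension $N$ by \eqref{dim}, and the map has an affine section.
\end{proof}

\subsection{Prescribing the Hopf differential}

The \textit{Hopf differential} of a map from a Riemann surface is the $(2,0)$-part of the pullback metric. A local diffeomorphism between surfaces is harmonic exactly when its Hopf differential is holomorphic (see \cite{Sampson}).

A Riemannian metric with holomorphic $(2,0)$-part $q\not\equiv0$ can be written uniquely as
\[
G=q+\bar q+H+|q|^2/H,
\]
where $H>|q|$ is a smooth conformal metric. Away from the zeros of $q$ put $H=e^u|q|$. In a coordinate $w=x+iy$ with $q=dw^2$,
\begin{equation}\label{metric}
G=A^2dx^2+B^2dy^2,\qquad A=2\cosh(u/2),\quad B=2\sinh(u/2).
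\end{equation}
Its curvature is $-\big((B_x/A)_x+(A_y/B)_y\big)/AB=-\Delta u/(4\sinh u)$. So $G$ is hyperbolic if and only if $\Delta u=4\sinh u$. In an arbitrary coordinate this is the Bochner equation
\begin{equation}\label{bochner}
\Delta\log H=2\big(H-|q|^2/H\big).
\end{equation}

\begin{lem}[Decay]\label{decay}
If $u\geq0$ solves $\Delta u=4\sinh u$ on the disk $|w|<r$, where $r\geq4$, then $u(0)+|\nabla u(0)|\leq Ce^{-r}$ for a universal constant $C$.
\end{lem}

\begin{proof}
The function $b=4/(1-|w-w_0|^2)$ satisfies $\Delta b\leq b^3/2\leq4\sinh b$, and blows up on the unit circle about $w_0$. By the Maximum Principle, $u\leq4$ on $|w|\leq r-1$. Now let $|w_0|\leq1$ and write $w-w_0=x+iy$. On the square $|x|,|y|\leq(r-2)/\sqrt2$, the function
\[
b'=4\cosh(\sqrt2x)\cosh(\sqrt2y)/\cosh(r-2)
\]
satisfies $\Delta b'=4b'$, and $b'\geq4$ on the boundary. Since $\Delta u\geq4u$, we get $u(w_0)\leq4/\cosh(r-2)$. The interior gradient estimate on the unit disk completes the proof.
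\end{proof}

Consequently, for $q\in Q(\P)$, any solution $H\geq|q|$ of \eqref{bochner} satisfies
\begin{equation}\label{small}
u+|\nabla u|\leq Ce^{-|w_j|/2}\quad\text{on } W_j .
\end{equation}

\begin{prop}\label{solve}
Each $q\in Q(\P)$ is the $(2,0)$-part of a unique hyperbolic metric $G_q$ on $X^*$. It depends continuously on $q$ in $C^\infty_{loc}$.
\end{prop}

\begin{proof}
Let $\sigma$ be a smooth conformal metric on $X^*$ that equals $|P_i|$ near $p_i$. Its curvature and $|q|/\sigma$ are bounded, so $\Lambda\sigma$ is a supersolution of \eqref{bochner} for large $\Lambda$.

Away from its zeros, $|q|$ is a solution. Choose disjoint coordinate disks $|z|\leq1$ about the zeros. For small $\epsilon$, the metric $\epsilon e^{|z|^2}|dz|^2$ is a subsolution on each disk, and is less than $|q|$ near its boundary. Let $H_-$ be the maximum of these two metrics on the disks, and $|q|$ elsewhere. It is a positive, locally Lipschitz, weak subsolution, and $H_-\leq\Lambda\sigma$ for large $\Lambda$. The method of sub- and supersolutions gives a smooth solution with $H_-\leq H\leq\Lambda\sigma$. Thus $u\geq0$. Since $q$ has $4g-4+\sum n_i>0$ zeros, at which $u\to\infty$, the strong Maximum Principle gives $u>0$. So $H$ defines a hyperbolic metric $G_q$.

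If $H,H'\geq|q|$ are two solutions, then $\log(H/H')\to0$ at the punctures by \eqref{small}. The right side of \eqref{bochner} is strictly increasing in $H$, so $\log(H/H')$ has no positive maximum or negative minimum. Hence $H=H'$.

Finally, if $q_\nu\to q$, the same disks and constants $\epsilon,\Lambda$ serve for all large $\nu$. By interior estimates the solutions $H_\nu$ are precompact in $C^\infty_{loc}$, and by uniqueness their only limit is $H$.
\end{proof}

\section{Asymptotics and model maps}

\subsection{Determining the image}

Let $q\in Q(\P)$, and let $h:\widetilde{X^*}\to\H^2$ be a developing map of $G_q$. It is an equivariant harmonic local diffeomorphism. We use the same notation for the charts at a pole and their lifts to $\widetilde{X^*}$. In the chart $w=w_j=x+iy$, by \eqref{metric}, the vectors $e_1=h_x/A$ and $e_2=h_y/B$ form an orthonormal frame at $h$.

\begin{lem}[Asymptotics]\label{asymp}
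As $w\to\infty$ in $W_j$, the vector $e^{-2x}(h+e_1)$ converges to a future null vector $v_j$, and
\begin{equation}\label{product}
\la v_j,v_{j+1}\ra=-2e^{-2\Re c_j}.
\end{equation}
Let $\gamma_j$ be the geodesic of speed two given by
\begin{equation}\label{gamma}
\gamma_j(x)=\tfrac12\big(e^{2x}v_j+e^{2(\Re c_j-x)}v_{j+1}\big).
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $h\to\gamma_j(x)$ and $e_1\to\frac12\gamma_j'(x)$ as $y\to+\infty$, locally uniformly in $x\in\R$;
\item[(b)] the distance from $h(w)$ to $\gamma_j(x)$ is bounded on $W_j$;
\item[(c)] if $h$ is normalized at a base point, $v_j$ depends continuously on $q$.
\end{enumerate}
\end{lem}

\begin{proof}
The structure equations of the metric \eqref{metric} are
\[
dh=Ae_1\,dx+Be_2\,dy,\qquad de_1=Ah\,dx+\tfrac12(u_x\,dy-u_y\,dx)\,e_2 .
\]
Hence
\begin{equation}\label{frame}
d\big(e^{-2x}(h+e_1)\big)=e^{-2x}\Big[(A-2)(h+e_1)\,dx+\big(B\,dy+\tfrac12u_x\,dy-\tfrac12u_y\,dx\big)e_2\Big].
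\end{equation}
Any point of $W_j$ is reached from $w=R$ by a vertical segment followed by a horizontal one, inside $W_j$. By \eqref{small}, and since $x\geq-L$, this path has $G_q$-length at most $2x+O(1)$. A point at distance $d$ from $o$, and the unit tangent vectors there, have Euclidean norm at most $e^d$. So $h,e_1,e_2$ are $O(e^{2x})$, and by \eqref{small} the form \eqref{frame} is $O(e^{-|w|/2})$. Integrating along circular arcs about the origin and along the positive real axis gives
\begin{equation}\label{rate}
e^{-2x}(h+e_1)=v_j+O\big(|w|e^{-|w|/2}\big)\quad\text{on } W_j
\end{equation}
for some vector $v_j$, which is independent of $L$. The error is locally uniform in $q$. At a fixed $w$ the left side is continuous in $q$, by Proposition \ref{solve}. This proves (c).

In the next chart, $x$ is replaced by $\Re c_j-x$ and $e_1$ by $-e_1$. So as $y\to+\infty$ with $x$ bounded, \eqref{rate} in the two charts gives
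\[
h+e_1\to e^{2x}v_j,\qquad h-e_1\to e^{2(\Re c_j-x)}v_{j+1}.
\]
The vectors $h\pm e_1$ are future null and have inner product $-2$. This proves \eqref{product}, shows that $v_j$ is non-zero and future null, and proves (a). Finally, upward vertical rays in $W_j$ have uniformly bounded $G_q$-length by \eqref{small}, so (a) implies (b).
\end{proof}

\begin{prop}[Defining $\Phi$]\label{phi}
The metric $G_q$ extends to a crowned hyperbolic structure $Y_q$ on $\Sigma$, for which the vectors $v_j$ are an adapted decoration. Marking $Y_q$ by the identity, we obtain a continuous map
\[
\Phi:Q(\P)\to\T(\P),\qquad q\mapsto Y_q .
\]
\end{prop}

\begin{proof}
By Lemma \ref{asymp}(a), setting $h(x,+\infty)=\gamma_j(x)$ extends $h$ continuously and equivariantly to $\widetilde\Sigma$. The frame $(e_1,e_2)$ extends too. We check that $h$ is a boundary chart near any point $(x_0,+\infty)$.

Take coordinates near $\gamma_j(x_0)$ in which $\gamma_j$ is the first axis and the limiting frame at this point is the standard basis. On a small rectangle $I\times[y_0,+\infty]$, each of $e_1,e_2$ is within $1/4$ of the corresponding basis vector. Join two distinct points of the rectangle by a horizontal and a vertical segment, whose images have signed lengths $a$ and $b$. Then $(a,b)\neq0$, and the images of the two points differ by $(a,b)$ up to an error of at most $(|a|+|b|)/4$. So $h$ is injective on the rectangle. The second coordinate increases to $0$ along vertical lines, so all points with $y<\infty$ map strictly to one side of $\gamma_j$. By reflection and Invariance of Domain, $h$ is a local homeomorphism to a closed half-plane.

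Thus $\Sigma$ is a hyperbolic surface with geodesic boundary. It is complete, because $G_q\geq4\,dx^2$ and $x\to\infty$ in each end. Its area is finite, because the area form $2\sinh u\,dx\,dy$ is integrable on each $W_j$. The vector $v_j$ represents the common endpoint of $\gamma_{j-1}$ and $\gamma_j$, and these vectors are equivariant. So they form a decoration, which is adapted by \eqref{product}. By Lemma \ref{tp}, $Y_q\in\T(\P)$. The lengths \eqref{length} are continuous in $q$ by Lemma \ref{asymp}(c), so $\Phi$ is continuous by Theorem \ref{penner}.
\end{proof}

\subsection{Model maps}

Using Theorem \ref{penner} and Lemma \ref{tp}, choose for each $Y\in\T(\P)$ a holonomy $\rho$ and an adapted decoration $(v_a)$, continuously in $Y$. An isometry $Y_q\to Y$ that preserves the marking lifts to a developing map of $G_q$ with holonomy $\rho$ and ideal points $[v_a]$. We call this its \textit{preferred lift}.

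From now on, norms and integrals refer to a fixed smooth conformal metric on the \textit{closed} surface $X$. We write $\tau(f)$ for the tension field of a map $f$. The integral $\int|\tau(f)|$ is conformally invariant, so it can also be computed in the flat charts.

\begin{prop}[Model maps]\label{model}
For each $Y\in\T(\P)$ there is a smooth $\rho$-equivariant map $f_Y:\widetilde{X^*}\to\H^2$ such that:
\begin{enumerate}
\item[(a)] for compact $K\subset X^*$, the integrals $\int_{X^*}|\tau(f_Y)|$ and $\int_K|df_Y|$ are bounded as $Y$ ranges over any compact set;
\item[(b)] the preferred lift $h$ of any marking-preserving isometry $Y_q\to Y$ is at bounded distance from $f_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\gamma_j$ by \eqref{gamma}, using the chosen decoration of $Y$. Take horocyclic coordinates $(s,\theta)$ on $\H^2$, with $s=-\log(-\la\cdot,v_j\ra)$ and metric $ds^2+e^{-2s}d\theta^2$. The geodesics $\gamma_{j-1}$ and $\gamma_j$ are lines $\theta=\theta_-$ and $\theta=\theta_+$. Fix a smooth function $\eta:\R\to[0,1]$ that is $0$ for $y\leq-1$ and $1$ for $y\geq1$. In the chart $\zeta_j=x+iy$, which does not depend on any $q$, define a map $f$ by
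\[
s=2x,\qquad\theta=\theta_-+(\theta_+-\theta_-)\,\eta(y).
\]
Since the decoration is adapted, \eqref{product} holds. It shows that $f=\gamma_j(\Re\zeta_j)$ for $y\geq1$, and $f=\gamma_{j-1}(\Re\zeta_{j-1})$ for $y\leq-1$. So these definitions agree on overlaps, and give an equivariant map over a neighborhood of the punctures. The components of its tension field are $\Delta s+e^{-2s}|\nabla\theta|^2$ and $\Delta\theta-2\nabla s\cdot\nabla\theta$. Hence, in the flat chart,
\begin{equation}\label{tension}
|\tau(f)|\leq e^{-4x}\theta_y^2+e^{-2x}|\theta_{yy}| .
\end{equation}
This vanishes outside the half-strip $\{x>0,\ |y|\leq1\}$, and is integrable there.

To extend $f$, fix a smooth cutoff $\beta\geq0$ on $X^*$ that is $1$ near the punctures and is supported where $f$ is defined. Fix also a smooth $\kappa\geq0$ of compact support on $\widetilde{X^*}$ that is positive at some lift of each point of $\{\beta=0\}$. The $\R^{2,1}$-valued map
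\[
F=\beta f+\sum_{\delta\in\pi_1(X^*)}(\kappa\circ\delta^{-1})\,\rho(\delta)o
\]
is equivariant and future timelike. Put $f_Y=F/\sqrt{-\la F,F\ra}$. It equals $f$ over a fixed neighborhood of the punctures, and depends continuously on $Y$ in $C^2_{loc}$. Since $|\theta_+-\theta_-|$ is also continuous in $Y$, (a) follows from \eqref{tension}.

For (b), the decoration that Lemma \ref{asymp} attaches to $h$ is a rescaling of the chosen one, so its geodesics \eqref{gamma} differ from ours by a shift of parameter. By Lemma \ref{asymp}(b), on $W_j$ the map $h$ is at bounded distance from $\gamma_j(\Re w_j)$, and hence from $\gamma_j(\Re\zeta_j)$ by \eqref{charts}. The distance from $f$ to $\gamma_j(\Re\zeta_j)$ is at most $e^{-2\Re\zeta_j}|\theta_+-\theta_-|$, which is also bounded on $W_j$. The distance between $h$ and $f_Y$ descends to $X^*$, where finitely many $W_j$ cover the complement of a compact set. So it is bounded.
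\end{proof}

No uniformity is claimed in (b), and the next section shows that none is needed.

\section{An a priori estimate}

\begin{lem}[$L^1$-estimate]\label{key}
Let $h,f:\widetilde{X^*}\to\H^2$ be smooth maps, equivariant for the same representation and a bounded distance apart. Suppose that $h$ is harmonic and that $T=\int_{X^*}|\tau(f)|$ is finite. Then for every compact $K\subset X^*$,
\begin{equation}\label{L1}
\int_K|dh|\leq\int_K|df|+C\big(\sqrt T+T\big),
\end{equation}
where $C$ depends only on $X$ and its metric. If $T=0$ and $df$ has rank two somewhere, then $h=f$.
\end{lem}

\begin{proof}
Let $r$ be the distance between $h$ and $f$, and let
\[
\psi=\log\cosh r=\log(-\la h,f\ra),\qquad\mu=\Delta\psi+|\tau(f)| .
\]
The function $\psi$ is smooth and bounded on $X^*$.

\textit{A pointwise inequality.} At a given point, apply an isometry so that $f=(1,0,0)$ and $h=(\cosh r,\sinh r,0)$. There we can write
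\[
df=(0,a_1,a_2),\qquad dh=(b_1\sinh r,\ b_1\cosh r,\ b_2)
\]
with covectors $a_i,b_i$. Then $d\psi=\tanh r\,(b_1-a_1)$. From $\Delta h=|dh|^2h$ and $\Delta f=|df|^2f+\tau(f)$ we get
\[
\Delta\cosh r=\cosh r\,\big(|b_1-a_1|^2+|a_2|^2+|b_2|^2\big)-2\,a_2\cdot b_2-\la h,\tau(f)\ra .
\]
Divide by $\cosh r$, subtract $|d\psi|^2$, and use $|\la h,\tau(f)\ra|\leq\sinh r\,|\tau(f)|$. This gives
\begin{equation}\label{mu}
\mu\geq\sech^2r\,|b_1-a_1|^2+|b_2-a_2\sech r|^2+\tanh^2r\,|a_2|^2\geq0 .
\end{equation}
In particular $|b_1-a_1|^2+|b_2-a_2\sech r|^2\leq\mu+|d\psi|^2$. By the triangle inequality,
\begin{equation}\label{pointwise}
|dh|\leq|df|+\sqrt\mu+|d\psi| .
\end{equation}

\textit{Integration.} Let $\chi$ be a smooth non-increasing function that is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\chi_\nu=\chi(-\nu^{-1}\log|z|)$ near each puncture, and $\chi_\nu=1$ elsewhere. These cutoffs increase to $1$ on $X^*$, and $\int(|d\chi_\nu|+|\Delta\chi_\nu|)=O(1/\nu)$. Since $\psi$ is bounded, for every $\varphi\in C^\infty(X)$ we have
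\begin{equation}\label{cutoff}
\int\chi_\nu\varphi\,\Delta\psi=\int\psi\,\Delta(\chi_\nu\varphi)\longrightarrow\int\psi\,\Delta\varphi .
\end{equation}
Take $\varphi=1$. As $\mu\geq0$, monotone convergence gives $\int\mu=T$, and hence $\int|\Delta\psi|\leq2T$. Now \eqref{cutoff} says that the integrable function $\Delta\psi$ is the distributional Laplacian of $\psi$ on all of $X$. The gradient of the Green's function of $X$ is $O(1/\mathrm{dist})$, so its integral is bounded independently of the pole. Therefore $\int|d\psi|\leq CT$. Also $\int\sqrt\mu\leq C\sqrt T$ by Cauchy--Schwarz. Integrating \eqref{pointwise} over $K$ proves \eqref{L1}.

If $T=0$, then $\mu=0$ and $d\psi=0$, so $r$ is constant. Where $df$ has rank two we have $a_2\neq0$, and \eqref{mu} forces $r=0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

\subsection*{Injectivity}
Let $Y_q\to Y$ and $Y_{q'}\to Y$ be marking-preserving isometries, with preferred lifts $h$ and $h'$. By Proposition \ref{model}(b), both lifts are at bounded distance from $f_Y$, and so from each other. They are harmonic local diffeomorphisms, so $h=h'$ by Lemma \ref{key}. Thus the two isometries coincide, and $q=q'$. In particular $\Phi$ is injective.

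\subsection*{Properness}
Fix a closed disk $K\subset X^*$, and let $Y=\Phi(q)$ lie in a given compact subset of $\T(\P)$. Apply Lemma \ref{key} to the preferred lift $h$ and the model map $f_Y$. Since $|q|\leq|dh|^2$, Proposition \ref{model}(a) gives a uniform bound on
\[
\int_K|q|^{1/2}.
\]
On the finite-dimensional space $H^0(X,K_X^2(\sum n_ip_i))$, this integral is continuous, homogeneous of degree $1/2$, and positive away from $0$. So its sublevel sets are compact. As $Q(\P)$ is closed in that space and $\Phi$ is continuous, $\Phi$ is proper.

\subsection*{Finishing the proof}
By \eqref{dim} and Lemma \ref{tp}, $\Phi$ is a continuous, injective and proper map between two copies of $\R^N$. It is open by Invariance of Domain, and its image is closed. Hence it is a homeomorphism.

Let $Y\in\T(\P)$ and $q=\Phi^{-1}(Y)$. The marking-preserving isometry $Y_q\to Y$ restricts to a harmonic diffeomorphism $X^*\to\interior Y$ with Hopf differential $q$.

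Conversely, consider any harmonic diffeomorphism $X^*\to\interior Y$ with Hopf differential $q'\in Q(\P)$. By Proposition \ref{solve} it pulls the metric of $Y$ back to $G_{q'}$. It therefore extends to an isometry $Y_{q'}\to Y$ of the metric completions, and in particular to a homeomorphism $\Sigma\to Y$. If this preserves the marking, the proof of injectivity shows that it is the map just constructed. This proves the second statement of Theorem \ref{thm1}. It also shows that $\widehat\Psi=\Phi^{-1}$, which proves Theorem \ref{thm2}.

It remains to deduce the first statement of Theorem \ref{thm1}. Take any $\P$ such that, at each pole of even order, $2\Re\oint\omega$ agrees up to sign with the metric residue of the corresponding crown end. Such $\P$ exist, since the coefficient of $dz/z$ in $\omega$ is free. After an isotopy in annuli around the punctures, the given homeomorphism extends to a marking $\Sigma\to Y$. Rotating this marking by one cusp at a crown end with $m$ even reverses the sign of that metric residue, and does not change the homotopy class on $X^*$. So we can arrange that $Y\in\T(\P)$, and the harmonic diffeomorphism found above is the one required. \qed

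\end{document}
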